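\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\usepackage{amssymb}

\newcommand{\Kb}{\overline{K}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title[Gradient criterion for coordinates]
{Gradient criterion for coordinates of free associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S10; 16W20; 14R10; 14R15; 16R30.}

\begin{abstract}
Let $K$ be an arbitrary field. We prove that a polynomial
$f\in K\langle x,y\rangle$ is a coordinate if and only if its gradient is
unimodular. An equivalent condition is that $f$ has no critical points on
pairs of $N\times N$ matrices over the algebraic closure of $K$, and it is
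sufficient to check one explicitly given $N$. Thus the Jacobian theorem of
Dicks and Lewin holds for a single polynomial, although the corresponding
statement for $K[x,y]$ is false. The criterion fails in every free associative
algebra of rank at least three. As an application we prove an analogue of the
theorem of Puder on primitive words: over a finite field, a polynomial in two
noncommuting variables is a coordinate if and only if its values are uniformly
distributed on every finite algebra. The proof combines a description of the
polynomials $p$ for which $p(x,y)-p(\xi,\eta)$ is one of two generators of the
ideal of the diagonal with a degree estimate for the derivatives of elements
of the commutator ideal.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field of any characteristic with algebraic closure $\Kb$, and let
$K\langle X\rangle$ be the free associative algebra on
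$X=\{x_1,\ldots,x_d\}$. All algebras are unitary. A polynomial
$f\in K\langle X\rangle$ is a \emph{coordinate}, or a primitive element, if it
is the image of $x_1$ under an automorphism. We want to characterize the
coordinates by a property of the polynomial itself.

The usual tools for the study of automorphisms and coordinates are degree
estimates, like that of Makar-Limanov and Yu \cite{MLY}. They are hard to
obtain because leading terms cancel in unexpected ways. For instance, Drensky
and Yu \cite{DY} found noncommuting polynomials $f,g$ which generate their
centralizers, whose degrees do not divide each other, and whose commutator has
smaller degree than both of them. A different approach is to use derivatives.

Let $\Lambda=K\langle X\rangle\otimes_KK\langle X\rangle^{\mathrm{op}}$, with
multiplication $(a\otimes c)(a'\otimes c')=aa'\otimes c'c$. It acts on every
$K\langle X\rangle$-bimodule by $(a\otimes c)m=amc$. The partial derivatives
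$\partial f/\partial x_i\in\Lambda$ are linear in $f$ and are defined on
monomials $w$ by
\[
\frac{\partial w}{\partial x_i}=\sum_{w=ax_ic}a\otimes c .
\]
The \emph{gradient} of $f$ is the row of its partial derivatives. It is
\emph{unimodular} if
\[
\frac{\partial f}{\partial x_1}e_1+\cdots+\frac{\partial f}{\partial x_d}e_d
=1\otimes 1
\]
for some $e_1,\ldots,e_d\in\Lambda$. Every coordinate has this property, and
we study the converse.

\begin{problem}\label{main problem}
Is every polynomial in $K\langle X\rangle$ with unimodular gradient
a coordinate?
\end{problem}

For free groups the analogous question has an affirmative answer, due to
Umirbaev \cite{U}. The same holds for free Lie algebras in characteristic
zero, see Mikhalev and Zolotykh \cite{MZ} and the book \cite{MSY}. For
polynomial algebras the answer is negative already in two variables: the
polynomial $x+x^2y$ of Broughton \cite{B} has no critical points but is
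reducible.

For free associative algebras the known differential criteria concern systems
of $d$ polynomials. An endomorphism of $K\langle X\rangle$ with invertible
Jacobian matrix is an automorphism, by Dicks and Lewin \cite{DL} for $d=2$ and
Schofield \cite{S} for every $d$. Pascoe \cite{Pa} and Augat \cite{A} obtained
versions of this theorem in terms of maps on tuples of matrices. The
automorphisms of $K\langle x,y\rangle$ are tame by Czerniakiewicz and
Makar-Limanov \cite{Cz, ML}. Using this, Shpilrain and Yu \cite{SY} gave an
algorithm which recognizes the coordinates of $K\langle x,y\rangle$ in
characteristic zero. Necessary conditions for being a coordinate were found in
\cite{SY} and by Roman'kov \cite{R}. To our knowledge, Problem
\ref{main problem} has not been answered even for $d=2$.

The problem has a geometric form. For an algebra $R$ and a point $r\in R^d$,
the differential $D_rf\colon R^d\to R$ is defined by
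\[
f(r+\varepsilon h)=f(r)+\varepsilon D_rf(h),\qquad\text{that is,}\qquad
D_rf(h)=\sum_{i=1}^d\frac{\partial f}{\partial x_i}(r)\,h_i,
\]
where $\varepsilon$ is central and $\varepsilon^2=0$. We call $r$ a
\emph{critical point of $f$ in $R$} if $D_rf$ is not surjective. A polynomial
with unimodular gradient has no critical points.

We solve Problem \ref{main problem} for every $d\geq 2$ and over every field.
The answer is affirmative for $d=2$ and negative for $d\geq 3$, where
$x+z+xyz$ is a counterexample (Example \ref{continuant}). In two variables we
prove more. Let $\ell(f)$ be the sum of the degrees of the monomials which
occur in $f$. Our main result, Theorem \ref{main theorem}, gives the following
alternative:

\smallskip
\noindent{\it A polynomial $f\in K\langle x,y\rangle$ either is a coordinate
or has a critical point in the matrix algebra $M_N(\Kb)$ for every
$N>\ell(f)$.}
\smallskip

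\noindent In particular, the theorem of Dicks and Lewin remains true when only
one row of the Jacobian matrix is given. The existence of the second
polynomial is then a part of the conclusion.

Puder \cite{Pu} proved that a word in the free group of rank two is primitive
if and only if its values are uniformly distributed on every finite group, and
Puder and Parzanchevski \cite{PP} extended this to all ranks. We deduce the
corresponding statement for $K\langle x,y\rangle$ over a finite field (Theorem
\ref{measure}). We also show that a polynomial which is a coordinate of the
algebra of two generic matrices of sufficiently large size is a coordinate of
the free algebra (Corollary \ref{generic matrices}).

Our results do not describe the coordinates in three or more variables. They
also leave open one case of the question for systems. Suppose that $m$
polynomials in $K\langle X\rangle$ have a right invertible $m\times d$
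Jacobian matrix. They belong to a system of free generators if $m=d$, by
\cite{DL, S}, and if $(m,d)=(1,2)$, by Theorem \ref{main theorem}. They need
not do so if $m\leq d-2$, by Example \ref{continuant}.

\begin{problem}
Let $d\geq 3$ and let $f_1,\ldots,f_{d-1}\in K\langle X\rangle$ have a right
invertible Jacobian matrix. Do they belong to a system of free generators?
\end{problem}

A noncommutative derivative has a left and a right argument, and these can be
evaluated at different points. Our proof uses this in two ways. First we
substitute two arbitrary points of the plane. The resulting condition on the
abelianization $p$ of $f$ is much stronger than the absence of critical points
of $p$. It allows us to embed the plane into $\mathbb A^1\times\mathbb P^1$
and to show that $p$ is a polynomial in a coordinate. Then we substitute a
generic point of the plane for one argument and keep the other argument
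noncommutative. The free ideal ring property \cite{C} gives a degree estimate
which removes the part of $f$ lying in the commutator ideal.

Throughout the paper $f^{\ab}$ denotes the image of $f$ in the polynomial
algebra.

\section{The example in three variables}

We begin with the negative answer. The polynomial below is the third
continuant polynomial, see Cohn \cite{C}.

\begin{example}\label{continuant}
Let $d\geq 3$, write $x,y,z$ for $x_1,x_2,x_3$, and let
\[
f=x+z+xyz.
\]
Then
\[
\frac{\partial f}{\partial x}=1\otimes(1+yz),\qquad
\frac{\partial f}{\partial y}=x\otimes z,\qquad
\frac{\partial f}{\partial z}=(1+xy)\otimes 1.
\]
The gradient is unimodular because
\begin{multline*}
\frac{\partial f}{\partial x}+\frac{\partial f}{\partial y}(y\otimes y)
-\frac{\partial f}{\partial z}(1\otimes yz)\\
=1\otimes(1+yz)+xy\otimes yz-(1+xy)\otimes yz=1\otimes 1 .
\end{multline*}
On the other hand,
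\[
(1+xy)(1+zy)=1+fy .
\]
Hence $1+xy$ is invertible in $K[X]/(f^{\ab})$. It is not a constant there,
since $\deg(f^{\ab})=3$. Therefore $K[X]/(f^{\ab})$ is not a polynomial
algebra, and $f$ is not a coordinate.

More generally, for $1\leq m\leq d-2$ the $m$ polynomials
$f,x_4,\ldots,x_{m+2}$ have a right invertible Jacobian matrix and do not
belong to a system of free generators.
\end{example}

\section{Critical points and left ideals}

In this section the number $d$ of variables is arbitrary. The first lemma is
a standard consequence of the chain rule.

\begin{lemma}\label{necessity}
A coordinate has a unimodular gradient. A polynomial with unimodular gradient
has no critical points in any $K$-algebra.
\end{lemma}

\begin{proof}
Every derivation $\delta$ of $K\langle X\rangle$ with values in a bimodule
satisfies
\[
\delta(f)=\sum_{i=1}^d\frac{\partial f}{\partial x_i}\,\delta(x_i).
\]
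A derivation may take arbitrary values on a system of free generators. So, if
$f$ is a coordinate, there is a derivation with values in $\Lambda$ such that
$\delta(f)=1\otimes 1$, and we take $e_i=\delta(x_i)$.

Now let $\sum(\partial f/\partial x_i)e_i=1\otimes 1$. For $r\in R^d$ and
$t\in R$ put $h_i=e_i(r)t$. Then $D_rf(h)=t$.
\end{proof}

Let $L$ be a field containing $K$ and let $b=(b_1,\ldots,b_d)\in L^d$. The
elements $x_i-b_i$ freely generate $L\langle X\rangle$. Hence every
$f\in L\langle X\rangle$ has a unique presentation
\begin{equation}\label{Fox}
f=f(b)+\sum_{i=1}^d(x_i-b_i)f_{i,b},\qquad f_{i,b}\in L\langle X\rangle .
\end{equation}
The $f_{i,b}$ are the Fox derivatives of $f$ at $b$. The identity
\[
x_{j_1}\cdots x_{j_n}-b_{j_1}\cdots b_{j_n}
=\sum_{k=1}^nb_{j_1}\cdots b_{j_{k-1}}(x_{j_k}-b_{j_k})x_{j_{k+1}}\cdots x_{j_n}
\]
shows that
\begin{equation}\label{Fox formula}
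f_{i,b}=\sum a(b)\,c,\qquad\text{where}\quad
\frac{\partial f}{\partial x_i}=\sum a\otimes c .
\end{equation}
Differentiating the abelianization of (\ref{Fox}), we also obtain
\begin{equation}\label{usual derivative}
f_{i,b}(b)=\frac{\partial f^{\ab}}{\partial x_i}(b).
\end{equation}

We say that $f\in K\langle X\rangle$ is \emph{regular at $b$} if the left
ideal of $L\langle X\rangle$ generated by $f_{1,b},\ldots,f_{d,b}$ contains
$1$. We say that $f$ is \emph{regular} if it is regular at every $b\in L^d$
for every field $L\supseteq K$.

\begin{lemma}\label{invariance}
The image of a regular polynomial under an automorphism of
$K\langle X\rangle$ is regular.
\end{lemma}

\begin{proof}
The ideals of codimension one in $L\langle X\rangle$ are the ideals
\[
\mathfrak m_b=\bigoplus_{i=1}^d(x_i-b_i)L\langle X\rangle,\qquad b\in L^d .
\]
For a left ideal $J$ we have $\mathfrak m_bJ=\bigoplus_i(x_i-b_i)J$. By the
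uniqueness in (\ref{Fox}), all $f_{i,b}$ belong to $J$ if and only if
$f\in L+\mathfrak m_bJ$. Hence $f$ is regular at all points of $L^d$ if and
only if $f\notin L+\mathfrak mJ$ for every ideal $\mathfrak m$ of codimension
one and every proper left ideal $J$. This condition is preserved by
automorphisms.
\end{proof}

Next we pass from a proper left ideal to a critical point. The truncation in
the proof is the one used in the Nullstellensatz of Bergman, see \cite{HM}.

\begin{lemma}\label{matrices}
If a nonconstant polynomial $f\in K\langle X\rangle$ is not regular, then it
has a critical point in $M_N(\Kb)$ for every $N>\ell(f)$.
\end{lemma}

\begin{proof}
Choose $L$ and $b\in L^d$ such that the $f_{i,b}$ generate a proper left ideal
$J$ of $L\langle X\rangle$. Let $S$ be the set of all monomials $c$ such that
some monomial of $f$ has the form $ax_ic$. Then $1\in S$ and
$|S|\leq\ell(f)$, and $x_ic\in S$ implies $c\in S$. By (\ref{Fox formula}),
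the $f_{i,b}$ are linear combinations of elements of $S$.

Let $V$ be the subspace of $L\langle X\rangle/J$ spanned by the image of $S$.
It contains the nonzero vector $v=1+J$. Choose a linear projection $\pi$ of
$L\langle X\rangle/J$ onto $V$ and define operators $Y=(Y_1,\ldots,Y_d)$ on
$V$ by $Y_i(w)=\pi(x_iw)$. Induction on the degree gives $c(Y)v=c+J$ for all
$c\in S$. Therefore
\begin{equation}\label{system}
f_{i,b}(Y)v=0,\qquad i=1,\ldots,d .
\end{equation}
Adding to $V$ a direct summand on which the $Y_i$ vanish, we may assume that
the $Y_i$ are $(N-1)\times(N-1)$ matrices and that $v$ is the first basis
vector. Then (\ref{system}) is a system of polynomial equations over $K$ in
the coordinates of $b$ and the entries of the $Y_i$. It has a solution in $L$,
and hence in $\Kb$ by the Hilbert Nullstellensatz. For such a solution let
\[
r_i=\begin{pmatrix}b_i&0\\0&Y_i\end{pmatrix}\in M_N(\Kb).
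\]
Take any $h\in M_N(\Kb)^d$ and let $h_i'$ be the upper right block of $h_i$,
a row of length $N-1$. By (\ref{Fox formula}), the upper right block of
$D_rf(h)$ is $\sum_ih_i'f_{i,b}(Y)$. Its first entry is zero by
(\ref{system}). Hence $D_rf$ is not surjective.
\end{proof}

\section{Working in the polynomial algebra}

In this section $K$ is algebraically closed and all variables commute. We use
a second pair of variables $\xi,\eta$ and write $p^\ast=p(\xi,\eta)$ for
$p\in K[x,y]$. Let
\[
\Delta=(x-\xi,\;y-\eta)\subset K[x,y,\xi,\eta]
\]
be the ideal of the diagonal.

We need the following form of the theorem of Bertini and Krull, which holds in
any characteristic, see \cite{BDN}. {\it Let $u\in K[x,y]$ be a nonconstant
polynomial which is not of the form $h(w)$ with $w\in K[x,y]$ and
$\deg(h)\geq 2$, and let $s$ be a new variable. Then $u-s$ is irreducible over
the algebraic closure of $K(s)$.}

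\begin{theorem}\label{diagonal}
Let $p\in K[x,y]$ and suppose that $\Delta=(p-p^\ast,\theta)$ for some
$\theta\in K[x,y,\xi,\eta]$. Then $p=h(u)$, where $h$ is a polynomial in one
variable and $u$ is a coordinate of $K[x,y]$.
\end{theorem}

\begin{proof}
Since $\Delta$ is not principal, $p$ is not a constant. Write $p=h(u)$ with
$u$ of minimal degree, so that the theorem of Bertini and Krull applies to
$u$. The element $u-u^\ast$ belongs to $\Delta$ and divides $p-p^\ast$. Hence
\begin{equation}\label{two generators}
\Delta=(u-u^\ast,\theta).
\end{equation}
Let $\Omega$ be a field containing $K$, let $b\in\Omega^2$ and put
$\theta_b=\theta(x,y,b)$. By (\ref{two generators}), the polynomials $u-u(b)$
and $\theta_b$ generate the maximal ideal of $b$ in $\Omega[x,y]$. This means:

\smallskip
\noindent$(\ast)$ {\it The curve $u=u(b)$ is smooth at $b$. The point $b$ is
the only zero of $\theta_b$ on this curve, and it is a simple zero.}
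\smallskip

{\it Step 1. There exist $\alpha_1,\alpha_2,\beta_1,\beta_2\in K[x,y]$ such
that}
\begin{equation}\label{rank two}
\theta\equiv\alpha_1\beta_1^\ast+\alpha_2\beta_2^\ast \pmod{u-u^\ast}.
\end{equation}
We have
\[
K[x,y,\xi,\eta]/(u-u^\ast)=K[x,y]\otimes_{K[u]}K[x,y].
\]
The class of $\theta$ comes from $W\otimes_{K[u]}W$ for some finitely
generated $K[u]$-submodule $W$ of $K[x,y]$. Since $K[u]$ is a principal ideal
domain, $W$ is free, and an element of $W\otimes_{K[u]}W$ is given by a matrix
over $K[u]$. Bringing this matrix to the Smith normal form, we obtain
\[
\theta\equiv\sum_{j=1}^m\alpha_j\beta_j^\ast\pmod{u-u^\ast},
\]
where both $\alpha_1,\ldots,\alpha_m$ and $\beta_1,\ldots,\beta_m$ are
linearly independent over $K[u]$. We have to show that $m\leq 2$.

Let $\Omega$ be the algebraic closure of $K(s)$ and let
$\Gamma\subset\Omega^2$ be the curve $u=s$. It is irreducible, and it is
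smooth by $(\ast)$. Its coordinate ring is $K[x,y]\otimes_{K[u]}\Omega$, where
$u$ is mapped to $s$. Since $\Omega$ is flat over $K[u]$, the $\alpha_j$ are
linearly independent over $\Omega$ as functions on $\Gamma$, and so are the
$\beta_j$. For $b\in\Gamma$ we have, on $\Gamma$,
\[
\theta_b=\sum_{j=1}^m\beta_j(b)\,\alpha_j .
\]
In particular, $m\geq 1$ by $(\ast)$. Let $\overline\Gamma$ be the smooth
projective completion of $\Gamma$. For each of the finitely many points
$P\in\overline\Gamma\setminus\Gamma$ put
\[
n_P=-\min_j\operatorname{ord}_P(\alpha_j),
\]
and let $E=\sum n_PP$. If $\tau$ is a local parameter at $P$, then the
coefficient of $\tau^{-n_P}$ in $\theta_b$ is a fixed nontrivial linear
combination of the $\beta_j(b)$. It vanishes for only finitely many
$b\in\Gamma$. So we can choose $b\in\Gamma$ such that
$\operatorname{ord}_P(\theta_b)=-n_P$ for all $P$. By $(\ast)$, the divisor of
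$\theta_b$ on $\overline\Gamma$ is $b-E$. Hence $\deg(E)=1$. All $\alpha_j$
belong to the Riemann -- Roch space of $E$, whose dimension is at most
$\deg(E)+1=2$. Therefore $m\leq 2$, which gives (\ref{rank two}).

\smallskip
{\it Step 2. The plane embeds into $\mathbb A^1\times\mathbb P^1$.}
Suppose that $\beta_1$ and $\beta_2$ vanish at some $b\in K^2$. Then, by
(\ref{rank two}), $\theta_b$ vanishes on the whole curve $u=u(b)$, contrary to
$(\ast)$. Hence $\beta_1,\beta_2$ have no common zeros. The condition
(\ref{two generators}) is preserved when the pairs $(x,y)$ and $(\xi,\eta)$
are interchanged, so the same holds for $\alpha_1,\alpha_2$.

The restriction of (\ref{rank two}) to the diagonal gives
$\alpha_1\beta_1+\alpha_2\beta_2=0$. Since $\alpha_1,\alpha_2$ generate the
unit ideal, $(\beta_1,\beta_2)=\gamma(\alpha_2,-\alpha_1)$ for some
$\gamma\in K[x,y]$. The polynomial $\gamma$ has no zeros, so it is a nonzero
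constant. Hence
\begin{equation}\label{determinant}
\Delta=(u-u^\ast,\;\alpha_1\alpha_2^\ast-\alpha_2\alpha_1^\ast).
\end{equation}
Consider the morphism of smooth surfaces
\[
\Phi\colon\mathbb A^2\to\mathbb A^1\times\mathbb P^1,\qquad
\Phi=(u,\;\alpha_1:\alpha_2).
\]
It is injective by (\ref{determinant}). Moreover, for every $b\in K^2$ the
polynomials $u-u(b)$ and $\alpha_2(b)\alpha_1-\alpha_1(b)\alpha_2$ generate
the maximal ideal of $b$. Up to units of the local ring, they are the
pullbacks of local parameters at $\Phi(b)$. Thus $\Phi$ is \'etale. Being
\'etale and injective, it is birational, and by the Zariski Main Theorem it is
an isomorphism onto an open subset $U$.

\smallskip
{\it Step 3. The complement of $U$ is a section.}
The set $U$ is affine and $\mathbb A^1\times\mathbb P^1$ is not. Hence the
complement of $U$ is nonempty and has pure codimension one. Its components are
defined by irreducible polynomials $G_1,\ldots,G_k\in K[s][T_1,T_2]$, where
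$s$ is the coordinate on $\mathbb A^1$ and $G_i$ is homogeneous in $T_1,T_2$
of some degree $n_i$.

The invertible functions on $U\cong\mathbb A^2$ are constants. If $n_i=0$,
then $G_i$ is a nonconstant invertible function on $U$. Hence all $n_i$ are
positive. If $k\geq 2$, then $G_1^{n_2}/G_2^{n_1}$ is again such a function.
Hence $k=1$. The divisor class group of $\mathbb A^1\times\mathbb P^1$ is
$\mathbb Z$, so that of $U$ is $\mathbb Z/n_1\mathbb Z$. The latter is
trivial, and we obtain $n_1=1$. Therefore
\[
G_1=c_1(s)T_1+c_2(s)T_2
\]
with coprime $c_1,c_2\in K[s]$. After a change of $T_1,T_2$ by a matrix from
$GL_2(K[s])$ we may assume that $G_1=T_2$. Then $\Phi$ is an isomorphism of
$\mathbb A^2$ onto $\mathbb A^1\times\mathbb A^1$ with first component $u$.
Hence $u$ is a coordinate.
\end{proof}

\begin{remark}
The assumption of Theorem \ref{diagonal} implies that $p$ has no critical
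points in $K^2$. In characteristic zero this forces $\deg(h)=1$. So in this
case $p$ is a coordinate of $K[x,y]$ if and only if $p-p^\ast$ is one of two
generators of $\Delta$.
\end{remark}

\section{Degree estimate in the commutator ideal}

Now $K$ is again arbitrary. Let $C$ be the commutator ideal of
$K\langle x,y\rangle$. In this section we fix
\[
L=K(\xi,\eta),\qquad b=(\xi,\eta),
\]
where $\xi,\eta$ are algebraically independent over $K$, and we write
$f_1,f_2$ instead of $f_{1,b},f_{2,b}$. We assign arbitrary positive integer
degrees to $x$ and $y$.

We use the fact that $L\langle x,y\rangle$ is a free ideal ring, in the
following form, see \cite{C}. {\it Two elements which are left linearly
dependent over $L\langle x,y\rangle$ generate a principal left ideal.}

\begin{lemma}\label{independence}
Let $F$ be a nonzero homogeneous element of $C$. Then $F_1$ and $F_2$ are left
linearly independent over $L\langle x,y\rangle$.
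\end{lemma}

\begin{proof}
Since $F(b)=0$, we have $F=(x-\xi)F_1+(y-\eta)F_2$, and $F_1,F_2$ are not both
zero. Suppose that they are dependent, and let $r\neq 0$ generate the left
ideal generated by them. Then
\[
F_1=q_1r,\qquad F_2=q_2r,\qquad r=a_1F_1+a_2F_2
\]
for some $q_i,a_i\in L\langle x,y\rangle$. Cancelling $r$, we obtain
$a_1q_1+a_2q_2=1$. Hence $q_1(b)$ and $q_2(b)$ are not both zero. Put
\[
q=(x-\xi)q_1+(y-\eta)q_2 .
\]
Then $F=qr$ and $q(b)=0$. By (\ref{usual derivative}), the partial derivatives
of $q^{\ab}$ at $b$ are $q_1(b)$ and $q_2(b)$. Therefore $q^{\ab}\neq 0$.

Comparison of the highest and the lowest components in $F=qr$ shows that $q$
and $r$ are homogeneous in $x,y$. Fix a monomial $w$ which occurs in $r$, with
coefficient $0\neq\lambda\in L$. The degrees of $x$ and $y$ are positive, so a
monomial has at most one factorization into monomials of degrees $\deg(q)$ and
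$\deg(r)$. Hence, for every monomial $v$ of degree $\deg(q)$, the coefficient
of $v$ in $\lambda q$ equals the coefficient of $vw$ in $F$. It follows that
$\lambda q$ has coefficients in $K$.

Thus $\lambda q^{\ab}$ is a nonzero polynomial over $K$ which vanishes at
$(\xi,\eta)$. This contradicts the algebraic independence of $\xi$ and $\eta$.
\end{proof}

By (\ref{Fox formula}), the derivatives $f_1,f_2$ of a polynomial
$f\in K\langle x,y\rangle$ belong to $K[\xi,\eta]\langle x,y\rangle$. We grade
this algebra by
\[
\deg(\xi)=\deg(x),\qquad \deg(\eta)=\deg(y).
\]
Then the maps $f\mapsto f_1$ and $f\mapsto f_2$ are homogeneous. They lower
the degree by $\deg(x)$ and $\deg(y)$, respectively.

\begin{theorem}\label{estimate}
Let the leading homogeneous component $F$ of a nonzero polynomial
$f\in K\langle x,y\rangle$ belong to $C$. Then
\[
\deg(a_1f_1+a_2f_2)=\max\{\deg(a_1f_1),\deg(a_2f_2)\}
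\]
for all $a_1,a_2\in K[\xi,\eta]\langle x,y\rangle$ which are not both zero,
and $f$ is not regular at $b$.
\end{theorem}

\begin{proof}
By Lemma \ref{independence}, $F_1$ and $F_2$ are nonzero. Hence they are the
leading components of $f_1$ and $f_2$. Let $n$ be the maximum in the statement
and let $A_i$ be the component of $a_i$ of degree $n-\deg(F_i)$. At least one
of $A_1,A_2$ is nonzero. The component of degree $n$ of $a_1f_1+a_2f_2$ is
\[
H=A_1F_1+A_2F_2,
\]
and $H\neq 0$ by Lemma \ref{independence}. This proves the equality.

Suppose that $f$ is regular at $b$. Clearing denominators, we find $a_1,a_2$
such that $a_1f_1+a_2f_2$ is a nonzero element of $K[\xi,\eta]$. Then its
leading component $H$ also belongs to $K[\xi,\eta]$, and is not changed by the
substitution $x=\xi$, $y=\eta$. But $F^{\ab}=0$, so by
(\ref{usual derivative}) this substitution sends $F_1$ and $F_2$ to zero.
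Hence $H=0$, a contradiction.
\end{proof}

\section{The solution of Problem \ref{main problem} in two variables}

We need two more known results. Both hold over any field. The theorem of Jung
and van der Kulk \cite{J, K} states that {\it the automorphisms of $K[x,y]$
are products of affine and triangular automorphisms.} In particular, they lift
to automorphisms of $K\langle x,y\rangle$. The commutator test of Dicks
\cite{D} states that {\it $x\mapsto f$, $y\mapsto g$ is an automorphism of
$K\langle x,y\rangle$ if and only if $[f,g]=\alpha[x,y]$ for some
$0\neq\alpha\in K$.}

\begin{theorem}\label{main theorem}
Let $K$ be an arbitrary field. The following conditions on a polynomial
$f\in K\langle x,y\rangle$ are equivalent:

{\rm (i)} $f$ is a coordinate of $K\langle x,y\rangle$;

{\rm (ii)} the gradient of $f$ is unimodular;

{\rm (iii)} $f$ has no critical points in $M_N(\Kb)$ for any $N\geq 1$;

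{\rm (iv)} $f$ has no critical points in $M_N(\Kb)$ for some $N>\ell(f)$;

{\rm (v)} $f$ is regular.
\end{theorem}

\begin{proof}
A constant satisfies none of the conditions, so we assume that $f\notin K$.
Lemma \ref{necessity} gives (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). The
implication (iii) $\Rightarrow$ (iv) is trivial, and (iv) $\Rightarrow$ (v) is
Lemma \ref{matrices}. It remains to prove that a regular polynomial $f$ is a
coordinate.

First let $K$ be algebraically closed, and put $p=f^{\ab}$. Let
$g_1,g_2\in K[x,y,\xi,\eta]$ be the abelianizations of the Fox derivatives of
$f$ at $(\xi,\eta)$. By (\ref{Fox}),
\[
p-p^\ast=(x-\xi)g_1+(y-\eta)g_2 .
\]
By (\ref{Fox formula}), $g_i(a,b)=f_{i,b}(a)$ for all $a,b\in K^2$. If $(a,b)$
were a common zero of $g_1$ and $g_2$, then $f_{1,b}$ and $f_{2,b}$ would lie
in the proper ideal $\mathfrak m_a$, and $f$ would not be regular at $b$.
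Hence, by the Hilbert Nullstellensatz, $g_1k_2-g_2k_1=1$ for some
$k_1,k_2\in K[x,y,\xi,\eta]$. Let
\[
\theta=(x-\xi)k_1+(y-\eta)k_2 .
\]
The pair $(p-p^\ast,\theta)$ is obtained from $(x-\xi,y-\eta)$ by an
invertible matrix, so it generates $\Delta$. By Theorem \ref{diagonal},
$p=h(u)$ for a coordinate $u$ of $K[x,y]$.

We lift to $K\langle x,y\rangle$ an automorphism of $K[x,y]$ which sends $u$
to $x$, and apply it to $f$. By Lemma \ref{invariance} the result is regular.
So we may assume that
\[
f=h(x)+c,\qquad c\in C .
\]
Suppose that $c\neq 0$. Since $c(x,0)=0$, every monomial of $c$ contains $y$.
Choose $\deg(x)=1$ and $\deg(y)>\deg(h)$. Then the leading component of $f$ is
that of $c$. It belongs to $C$, because $C$ is a homogeneous ideal. By Theorem
\ref{estimate}, $f$ is not regular, a contradiction. Hence $f=h(x)$.

The Fox derivatives of $h(x)$ at $(0,0)$ are $(h(x)-h(0))/x$ and $0$. They
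generate the unit left ideal only if $\deg(h)=1$. Therefore $f$ is a
coordinate.

Now let $K$ be arbitrary. The polynomial $f$ is regular also as an element of
$\Kb\langle x,y\rangle$, so it is a coordinate of this algebra. By the
commutator test there exists $g\in\Kb\langle x,y\rangle$ such that
\[
[f,g]=[x,y].
\]
This is a system of linear equations over $K$ for the coefficients of $g$.
Hence it has a solution $g\in K\langle x,y\rangle$. By the commutator test
over $K$, $f$ is a coordinate of $K\langle x,y\rangle$.
\end{proof}

\begin{remark}
No fixed size of the matrices is sufficient for all $f$. Let
$0\neq c\in K\langle x,y\rangle$ be a polynomial identity of $M_N(\Kb)$. Then
$f=x+c$ defines the same map on $M_N(\Kb)^2$ as $x$, and has no critical
points there. But $c\in C$, and Theorem \ref{estimate} shows that $f$ is not
regular.
\end{remark}

\begin{remark}
Theorem \ref{main theorem} contains the theorem of Dicks and Lewin. If the
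Jacobian matrix of $(f,g)$ is right invertible, then $f$ has a unimodular
gradient, and there is a derivation $\delta$ with values in $\Lambda$ such
that $\delta(f)=0$ and $\delta(g)=1\otimes 1$. By Theorem \ref{main theorem}
we may assume that $f=x$. Then $(\partial g/\partial y)\delta(y)=1\otimes 1$.
Since $\Lambda$ is a graded domain, $\partial g/\partial y$ is a nonzero
constant $\alpha$, and $g=\alpha y+h(x)$.
\end{remark}

\section{Finite algebras and generic matrices}

Let $K$ be a finite field. Following the terminology for group words
\cite{Pu, PP}, we call $f\in K\langle x,y\rangle$ \emph{measure preserving}
if, for every finite $K$-algebra $R$ and every $t\in R$, the equation $f(r)=t$
has exactly $|R|$ solutions $r\in R^2$.

\begin{theorem}\label{measure}
Let $K$ be a finite field. A polynomial $f\in K\langle x,y\rangle$ is measure
preserving if and only if it is a coordinate.
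\end{theorem}

\begin{proof}
An automorphism $(f,g)$ induces a bijection of $R^2$. Hence coordinates are
measure preserving.

Conversely, let $f$ be measure preserving, let $R$ be a finite algebra and let
$t\in R$. We count the solutions of $f=t$ in the algebra $R[\varepsilon]$,
which has $|R|^2$ elements. They are the points $r+\varepsilon h$ with
$f(r)=t$ and $D_rf(h)=0$. Therefore
\[
\sum_{r\in R^2,\ f(r)=t}|\ker D_rf|=|R|^2 .
\]
The sum has $|R|$ terms. Since $D_rf\colon R^2\to R$ is additive, each term is
at least $|R|$, with equality only if $D_rf$ is surjective. Hence all these
differentials are surjective, and $f$ has no critical points in $R$.

A critical point of $f$ in $M_N(\Kb)$ has its entries in a finite field $K'$,
and is then a critical point in the finite algebra $M_N(K')$. So there are no
such points, and $f$ is a coordinate by Theorem \ref{main theorem}.
\end{proof}

For an arbitrary field $K$ let $T_N$ be the ideal of all polynomials in
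$K\langle x,y\rangle$ which vanish on $M_N(\Kb)$. Then
$K\langle x,y\rangle/T_N$ is the algebra of two generic $N\times N$ matrices.

\begin{corollary}\label{generic matrices}
Let $f\in K\langle x,y\rangle$ and $N>\ell(f)$. If some automorphism of
$K\langle x,y\rangle/T_N$ sends $x+T_N$ to $f+T_N$, then $f$ is a coordinate
of $K\langle x,y\rangle$.
\end{corollary}

\begin{proof}
The automorphism and its inverse define mutually inverse polynomial maps of
$M_N(\Kb)^2$. The first component of the former is $f$. Hence $f$ has no
critical points in $M_N(\Kb)$, and Theorem \ref{main theorem} applies.
\end{proof}

\end{document}
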